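\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the polarization theorem]{A short proof of the polarization theorem for the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hardin, Kendall and Saff showed that, for every non-increasing convex function of geodesic distance, equally spaced points solve the $n$-point polarization problem on the circle. We give a one-page proof of their theorem, including the case of equality. Instead of deforming the given configuration, we write down a point of the circle and bound the potential there by a single summation by parts.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $\s^1$ be the set of complex numbers of modulus one, and let $d$ be the geodesic distance on $\s^1$. Given a function $f:[0,\pi]\to[0,\infty]$ and a configuration $\omega_n=(z_1,\ldots,z_n)\in(\s^1)^n$, in which repetitions are allowed, the {\em potential} and the {\em polarization} of $\omega_n$ are
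\[
U^f(\omega_n;z):=\sum_{k=1}^n f(d(z,z_k)),\qquad
M^f(\omega_n;\s^1):=\min_{z\in\s^1}U^f(\omega_n;z).
\]
The polarization problem asks for the configurations that attain
\[
M_n^f(\s^1):=\sup_{\omega_n\in(\s^1)^n}M^f(\omega_n;\s^1).
\]
Ambrus, Ball and Erd\'elyi \cite{ABE} conjectured the following answer, and Hardin, Kendall and Saff \cite{HKS} established it.

\begin{theorem}[\cite{HKS}]\label{main}
Suppose that $f:[0,\pi]\to[0,\infty]$ is non-increasing, is convex on $(0,\pi]$, and satisfies $f(0)=\lim_{\theta\to0^+}f(\theta)$. Then every configuration of $n$ distinct equally spaced points attains $M_n^f(\s^1)$. If $f$ is strictly convex on $(0,\pi]$, then no other configuration does.
\end{theorem}

Convexity on $(0,\pi]$ is taken, as usual, to include finiteness there (but see the last remark of Section~\ref{proof}); the value $f(0)$ may be infinite. The main examples are the Riesz kernels $f(\theta)=(2\sin(\theta/2))^{-s}$, $s>0$. Among these, the case $s=2$ had been settled earlier in \cite{A}, \cite{ABE}, and the case $s=4$ in \cite{ES}.

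The proof in \cite{HKS} starts from a lemma of \cite{ABE} on moving two points apart. It solves a cyclic linear system to find how far each pair of neighbors must be moved, makes these moves in steps small enough to preserve the order of the points, and follows the minimum of the potential on one arc along the resulting path. Erd\'elyi, Hardin and Saff \cite[Lemma~2.2]{EHS} outline a version of this deformation with finitely many steps, referring to \cite{HKS} for coincident points. Farkas, Nagy and R\'ev\'esz \cite{FNR} derive the theorem, and extend it to kernels that are not even, from a general theory of equioscillation for sums of translates.

The proof given here moves no points. We show that, seen from a suitable $z\in\s^1$, the angles of any configuration are majorized by the angles $\pi/n,3\pi/n,\ldots,(2n-1)\pi/n$ of a regular $n$-gon. Convexity then bounds the potential at $z$ in one line, and the same line decides the case of equality. No linear system, two-point lemma or limiting argument is needed, and coincident points require no separate treatment.

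The ingredients are classical. The choice of $z$ in Lemma~\ref{cycle} is the cycle lemma, or ``gas station'' argument, which starts a periodic sum where its partial sums are least (cf.\ \cite{DM}, \cite{S}). Lemma~\ref{cycle} can also be read as a form of the known tiling of space by permutohedra \cite[Chapter~21]{CS}. The computation \eqref{abel} is the standard proof of the majorization inequality of Hardy, Littlewood and P\'olya \cite{HLP} and Karamata \cite{K}. The closest earlier work is \cite{HKS} itself: up to a shift of index, our sums $S_m$ are the displacements $\Delta_m^*$ of its Lemma~5. The contribution of this note is the observation that their nonnegativity is already a majorization relation, so that the displacements never have to be carried out.

\section{Proof of Theorem~\ref{main}}\label{proof}

Set $a_k:=(2k-1)\pi/n$ for $k\in\Z$, so that $\omega_n^*:=(e^{ia_1},\ldots,e^{ia_n})$ is equally spaced.

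\begin{lemma}\label{cycle}
For every $\omega_n\in(\s^1)^n$ there are a point $z\in\s^1$ and real numbers $x_1\le\cdots\le x_n$ such that $(ze^{ix_1},\ldots,ze^{ix_n})$ is a reordering of $\omega_n$ and the sums $S_m:=\sum_{k=1}^m(x_k-a_k)$ satisfy
\begin{equation}\label{sums}
S_0=S_n=0,\qquad S_m\ge0\quad(0<m<n).
\end{equation}
\end{lemma}

\begin{proof}
List the points as $e^{i\theta_k}$ with $0\le\theta_1\le\cdots\le\theta_n<2\pi$, and continue the list by $\theta_{k+n}:=\theta_k+2\pi$. The sequence $\theta_k-a_k$ has period $n$; let $c$ be its mean over a period. Then
\[
T_m:=\sum_{k=1}^m(\theta_k-a_k-c)\qquad(m\ge1)
\]
also has period $n$, and so it has a least term $T_j$. Put
\[
\phi:=c+2\pi j/n,\qquad z:=e^{i\phi},\qquad x_k:=\theta_{j+k}-\phi .
\]
Since $x_k-a_k=\theta_{j+k}-a_{j+k}-c$, we have $S_m=T_{j+m}-T_j$, which gives \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
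For $0\le t\le2\pi$, let
\[
F(t):=f(d(1,e^{it}))=f(\pi-|\pi-t|),\qquad\text{and let}\quad P:=\sum_{k=1}^nF(a_k).
\]
Being a non-increasing convex function of a concave function, $F$ is convex. It is finite on $(0,2\pi)$, and $F(2\pi-t)=F(t)$.

We first evaluate the polarization of $\omega_n^*$. Since $a_{n+1-k}=2\pi-a_k$, for $|t|\le\pi/n$ we have
\[
U^f(\omega_n^*;e^{it})=\sum_{k=1}^nF(a_k-t)=\sum_{k=1}^n\frac{F(a_k-t)+F(a_k+t)}{2}\ge P,
\]
with equality at $t=0$. This potential has period $2\pi/n$ in $t$, so $\omega_n^*$ and all its rotations have polarization $P$.

Now let $\omega_n$ be arbitrary, and take $z$ and $x_k$ from Lemma~\ref{cycle}. The inequalities $S_1\ge0$ and $S_{n-1}\ge S_n$ say that $x_1\ge a_1$ and $x_n\le a_n$. Thus every $x_k$ lies in $(0,2\pi)$, and $U^f(\omega_n;z)=\sum_{k=1}^nF(x_k)$. Let $p_k$ be the right derivative of $F$ at $x_k$. By convexity, $p_1\le\cdots\le p_n$ and
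\begin{equation}\label{tangent}
F(a_k)-F(x_k)\ge p_k(a_k-x_k)=p_k(S_{k-1}-S_k).
\end{equation}
Summing over $k$ and using \eqref{sums}, we obtain
\begin{equation}\label{abel}
P-U^f(\omega_n;z)\ge\sum_{k=1}^{n-1}(p_{k+1}-p_k)S_k\ge0.
\end{equation}
Hence $M^f(\omega_n;\s^1)\le P$, which proves the first assertion.

If $f$ is strictly convex, then $F$ is affine on no interval, so \eqref{tangent} is strict whenever $x_k\ne a_k$. Therefore $M^f(\omega_n;\s^1)<P$ unless $x_k=a_k$ for every $k$, in which case $\omega_n$ is equally spaced.
\end{proof}

We close with two remarks, neither of which is needed above.

First, the point $z$ does not depend on $f$, and its distance from each $z_k$ is at least $\pi/n$. Moreover, subtracting the same $t$ from all the $x_k$ and $a_k$ leaves the sums $S_m$ unchanged, so the argument for \eqref{abel} gives
\[
\sum_{k=1}^nF(x_k-t)\le\sum_{k=1}^nF(a_k-t)\qquad(|t|<\pi/n)
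\]
for every convex $F$ on $(0,2\pi)$, symmetric or not. This recovers the comparison with equally spaced points along a whole arc found in \cite{ES}, \cite{EHS}. Taking the infimum over $t$ recovers the optimality of equally spaced points for the non-even kernels of \cite{FNR}.

Second, the optimality assertion persists, with $\inf$ in place of $\min$, if $f$ is allowed to be infinite on part of $(0,\pi]$. The evaluation of $M^f(\omega_n^*;\s^1)$ is unchanged, and there is nothing more to prove if $P=\infty$. Otherwise $F$ is finite on $[a_1,a_n]$, and we replace \eqref{abel} by the majorization inequality \cite{HLP}, \cite{K}: if two non-decreasing lists $(x_k)$ and $(a_k)$ satisfy \eqref{sums}, then $\sum F(x_k)\le\sum F(a_k)$ for every real-valued convex $F$ on an interval containing both.

\begin{thebibliography}{99}

\bibitem{A} G. Ambrus, Analytic and Probabilistic Problems in Discrete Geometry, Ph.D. Thesis, University College London, 2009.

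\bibitem{ABE} G. Ambrus, K. Ball, and T. Erd\'elyi, Chebyshev constants for the unit circle, {\em Bull. London Math. Soc.} {\bf 45} (2013), 236--248.

\bibitem{CS} J.H. Conway and N.J.A. Sloane, {\em Sphere Packings, Lattices and Groups}, 3rd ed., Springer, New York, 1999.

\bibitem{DM} A. Dvoretzky and Th. Motzkin, A problem of arrangements, {\em Duke Math. J.} {\bf 14} (1947), 305--313.

\bibitem{EHS} T. Erd\'elyi, D.P. Hardin, and E.B. Saff, Inverse Bernstein inequalities and min-max-min problems on the unit circle, {\em Mathematika} {\bf 61} (2015), 581--590; arXiv:1307.4056.

\bibitem{ES} T. Erd\'elyi and E.B. Saff, Riesz polarization inequalities in higher dimensions, {\em J. Approx. Theory} {\bf 171} (2013), 128--147.

\bibitem{FNR} B. Farkas, B. Nagy, and Sz.Gy. R\'ev\'esz, A minimax problem for sums of translates on the torus, {\em Trans. London Math. Soc.} {\bf 5} (2018), 1--46; arXiv:1512.09169.

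\bibitem{HKS} D.P. Hardin, A.P. Kendall, and E.B. Saff, Polarization optimality of equally spaced points on the circle for discrete potentials, {\em Discrete Comput. Geom.} {\bf 50} (2013), 236--243; arXiv:1208.5261.

\bibitem{HLP} G.H. Hardy, J.E. Littlewood, and G. P\'olya, Some simple inequalities satisfied by convex functions, {\em Messenger Math.} {\bf 58} (1929), 145--152.

\bibitem{K} J. Karamata, Sur une in\'egalit\'e relative aux fonctions convexes, {\em Publ. Math. Univ. Belgrade} {\bf 1} (1932), 145--148.

\bibitem{S} F. Spitzer, A combinatorial lemma and its application to probability theory, {\em Trans. Amer. Math. Soc.} {\bf 82} (1956), 323--339.

\end{thebibliography}
\end{document}
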